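\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-affable actions of $Sol(a,b)$]{A short proof that $Sol(a,b)$ has free minimal actions which are not affable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 57R30; Secondary 37A20, 37B50.}

\begin{abstract}
We give a short proof of the theorem of Alcalde Cuesta, Lozano Rojo and Mart\'inez that certain tiling spaces of $Sol(a,b)$ are transversely Cantor laminations defined by free minimal actions, and are not affable if $a\neq b$. A variant of the construction works for every ratio $b/a$.
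\end{abstract}

\maketitle

\section{Introduction}

Two questions about compact minimal laminations lie behind this note.
\begin{enumerate}
\item[(1)] Must the generic leaf be quasi-isometric to a Cayley graph? This was suggested by G.~Hector (see \cite{ALM}).
\item[(2)] Must an amenable transversely Cantor lamination be \emph{affable}? This means that the equivalence relation induced on a complete Cantor transversal admits an AF topology, in the sense of T.~Giordano, I.~Putnam and C.~Skau \cite{GPS}.
\end{enumerate}

F.~Alcalde Cuesta, \'A.~Lozano Rojo and M.~Mart\'inez \cite{ALM} answered both in the negative with one family of examples. When $\pm b/a=\log n/\log 2$ for an integer $n\geq2$, they thicken Penrose's hyperbolic tiling into a tiling of the solvable group $Sol(a,b)$ and colour it by a sequence $\omega$. Their main theorem \cite[Theorem~1]{ALM}, reproved here as Theorem~\ref{thm:main}, says that the hull $\M(a,b,\omega)$ is compact, that the action on it is free and minimal, and that the orbits form a transversely Cantor lamination $\F(a,b)$. Moreover:
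\begin{enumerate}
\item[(i)] for $b,b'>0$, the laminations $\F(a,b)$ and $\F(a',b')$ have quasi-isometric leaves exactly when $b'/a'$ is $b/a$ or $a/b$;
\item[(ii)] for $b>0$, the leaves are quasi-isometric to a Cayley graph exactly when $a=b$;
\item[(iii)] $\F(a,b)$ is not affable if $a\neq b$.
\end{enumerate}

The argument of \cite{ALM} goes through a face-to-face structure, repetitivity and the general theory of tiling spaces \cite{KP}. Property (iii) is then obtained by disintegrating measures on flow boxes and applying an orbit equivalence theorem from \cite{GPS}. We need none of these. Each horizontal layer of the tiling is a coset of a lattice, and the lattices are commensurable. So the tilings with a tile at the identity are parametrized by the product of a profinite group and a subshift, and Theorem~\ref{thm:main} can be read off from this parametrization. Property (iii) reduces to the comparison of two indices, which are $2$ and $n$ when $b>0$. Properties (i) and (ii) concern the groups alone. As in \cite{ALM}, they are quoted from A.~Eskin, D.~Fisher and K.~Whyte \cite{EFW}, and no proof below depends on them.

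The proof ends with Section~\ref{S:solenoid}, and the rest of the note contains two complements. Theorem~\ref{thm:all} removes the condition on $b/a$, so that uncountably many quasi-isometry types of leaves occur. Appendix~A concerns \cite[Theorem~2]{ALM}, which identifies harmonic and invariant measures. That statement is not needed for (iii). We prove it for $a=b$ and for $b<0$, and show that it fails for $b>a$.

\medskip

The closest earlier work is due to H.~Oyono-Oyono and S.~Petite \cite[Sections~3 and~4]{OP}. They describe the hull of the coloured Penrose tiling of the hyperbolic plane, studied in \cite{Petite}, as a double suspension over the dyadic odometer and a subshift. They also observe that the dilation rescales the Haar measure of the odometer. Our parametrization is a three-dimensional counterpart of theirs, used here in place of the general theory. Similar suspensions appear in \cite{MMV}, and the comparison of indices is a form of Penrose's counting argument \cite{Penrose}. Minimal laminations with leaves isometric to any given connected Lie group were obtained in \cite{AB} by a much longer argument with graph colourings. The rounding used for Theorem~\ref{thm:all} is the classical Sturmian coding of a rotation; compare Kari's use of Beatty sequences in tilings \cite{Kari}.

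\section{The groups $Sol(a,b)$ and their tilings}\label{S:tilings}

Let $a>0$ and $b\neq0$. The group $Sol(a,b)$ is $\R^2\rtimes\R$, where the height $z\in\R$ acts by $\diag(e^{az},e^{-bz})$. Measuring heights in units of $(\log2)/a$, we identify it with the group $G$ given by
\[
(v,z)(v',z')=(v+A^zv',z+z'),\qquad A^z=\diag(2^z,\Delta^z),\qquad \Delta=2^{-b/a}.
\]
We write $u$ for $(u,0)$ and $R^s$ for $(0,s)$, so that $R^suR^{-s}=A^su$.

Until Section~\ref{S:all} we assume that $\Delta$ is \emph{rational}. The hypothesis of \cite{ALM} is the special case $\Delta=n^{\mp1}$. As $\Delta$ is rational and different from $1$, the lattices $L_i=A^i\Z^2=2^i\Z\times\Delta^i\Z$, $i\in\Z$, satisfy
\begin{equation}\label{eq:lattices}
(\Z^2+L_i)/L_i\ \text{ is finite},\qquad \bigcap_{i\in\Z}L_i=\{0\}.
\end{equation}

Let $P$ be Penrose's tile in the $(x,z)$-plane, and let $\hat P$ be its product with the interval $0\leq y\leq1$. For $i\in\Z$ and $m=(j,k)\in\Z^2$, the set $R^im\hat P$ is the product of a tile of Penrose's tiling with the interval $\Delta^i[k,k+1]$. Hence these sets tile $G$. Given a sequence of colours $w=(w_i)_{i\in\Z}$, we colour $R^im\hat P$ by $w_i$ and call the result $\T(w)$.

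Since $G$ has no nontrivial compact subgroup, a tile $g\hat P$ determines its \emph{base point} $g$. We identify a tiling with its coloured set of base points, and the shape of $\hat P$ plays no further role. Thus $\T(w)$ is the union of the \emph{layers} $L_i\times\{i\}$, coloured $w_i$, and
\begin{equation}\label{eq:R}
R\,\T(w)=\T(\sigma w),\qquad\text{where }(\sigma w)_i=w_{i-1}.
\end{equation}

Two tilings are close if, after a small left translation, they agree on a large ball about the identity $e$. This topology is Hausdorff and $G$ acts continuously by left translations. (The right action $\T\cdot g=g^{-1}\T$ of \cite{ALM} has the same orbits and stabilizers.)

Fix a uniformly recurrent, nonperiodic sequence $\omega$ with finitely many colours, such as the Morse sequence or an Oxtoby sequence. Its orbit closure $\Omega$ under $\sigma$ is minimal and has no periodic point. The \emph{hull} $\M(a,b,\omega)$ is the closure of $G\,\T(\omega)$.

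\section{Parametrizing the canonical transversal}

Let $K$ be the closure of the diagonal image of $\Z^2$ in $\prod_{i\in\Z}(\Z^2+L_i)/L_i$. By \eqref{eq:lattices}, it is an infinite profinite group in which $\Z^2$ is dense, so $K\times\Omega$ is a Cantor set. An element $\xi\in K$ is a sequence of cosets $\xi_i\subset\R^2$ of the lattices $L_i$, with $\xi_0=\Z^2$. For $(\xi,w)\in K\times\Omega$, put
\[
\T(\xi,w)=\bigcup_{i\in\Z}\xi_i\times\{i\},\qquad\text{the $i$th layer being coloured } w_i.
\]
Then $\T(0,w)=\T(w)$, and
\begin{equation}\label{eq:Z2}
m\,\T(\xi,w)=\T(\xi+m,w)\qquad\text{for } m\in\Z^2.
\end{equation}

\begin{proposition}\label{prop:X}
The map $(\xi,w)\mapsto\T(\xi,w)$ is a homeomorphism from $K\times\Omega$ onto a set $X$ of tilings.
\end{proposition}

\begin{proof}
The tiles meeting a given ball lie in finitely many layers, and each layer is a locally constant function of $(\xi,w)$. So $\T(\xi,w)$ agrees on that ball with a tiling $m\,\T(w)$, and the map is continuous. It is injective by definition, and $K\times\Omega$ is compact.
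\end{proof}

\section{A non-affable $Sol(a,b)$-solenoid}\label{S:solenoid}

\begin{theorem}\label{thm:main}
Suppose that $2^{b/a}$ is rational, for instance that $\pm b/a=\log n/\log2$ with $n\geq2$ an integer. Then $\M(a,b,\omega)$ is a nonempty compact metrizable space on which $Sol(a,b)$ acts freely and minimally. The orbits are the leaves of a lamination having the Cantor set $X$ as a complete transversal.
\end{theorem}

\begin{proof}
Put $\M=GX$ and $I=[-\frac12,\frac12]$. Consider the continuous map
\[
\Phi\colon I^3\times X\to\M,\qquad \Phi(u,s,\tau)=R^su\,\tau\qquad(u\in I^2,\ s\in I).
\]

\emph{Compactness.} By \eqref{eq:Z2}, the set $N=\R^2X$ equals $I^2X$, so it is compact. It is therefore the closure of $\{u\,\T(w)\mid u\in\R^2,\ w\in\Omega\}$, a set preserved by $R$ according to \eqref{eq:R}. Hence $RN=N$, and $\Phi$ is onto. As a Hausdorff image of a compact metric space, $\M$ is compact and metrizable.

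\emph{Minimality.} A nonempty closed invariant subset of $\M$ contains some $\T(\xi,w)$. It contains $\T(0,w)$, because $\xi+\Z^2$ is dense in $K$. It then contains $\T(0,w')$ for all $w'\in\Omega$, by \eqref{eq:R} and the minimality of $\Omega$. Applying $\Z^2$ once more, it contains $X$, so it equals $\M$. In particular $\M=\M(a,b,\omega)$.

\emph{Freeness.} Suppose that $(u,s)$ fixes $\T(\xi,w)$. It raises every layer by $s$, so $s\in\Z$ and $\sigma^sw=w$. Hence $s=0$. Now $u+\xi_i=\xi_i$ for all $i$, and $u=0$ by \eqref{eq:lattices}. As every orbit meets $X$, the action is free.

\emph{Flow boxes.} The layers of $\Phi(u,s,\tau)$ have heights $s+\Z$, and the one at height $s$ is $A^s(u+\Z^2)$. So each point of $U=\Phi(\operatorname{int}I^3\times X)$ has only one preimage under $\Phi$. It follows that $U=\M\setminus\Phi(\partial I^3\times X)$ is open, and that the closed map $\Phi$ restricts to a homeomorphism from $\operatorname{int}I^3\times X$ onto $U$. The translates of $U$ cover $\M$. They give charts $(c,\tau)\mapsto c\tau$, with $\tau\in X$ and $c$ in an open subset of $G$.

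If $c\tau=c'\tau'$ in two charts, then $\gamma=c^{-1}c'$ is a base point of $\tau$, since $e$ is a base point of $\tau'$. Thus $\gamma$ lies in the discrete set $\bigcup_i(\Z^2+L_i)\times\{i\}$, and is locally constant. The changes of charts $(c,\tau)\mapsto(c\gamma,\gamma^{-1}\tau)$ are therefore those of a lamination.
\end{proof}

The map $\Phi$ also shows that $X$ consists of all tilings in $\M$ having $e$ as a base point. Let $\Rel$ be the equivalence relation induced on $X$ by the orbits. A measure on $X$ is \emph{invariant} if it is preserved by every Borel partial bijection with graph in $\Rel$.

\begin{proposition}\label{prop:count}
If $a\neq b$, then $\Rel$ has no invariant probability measure, and the lamination is not affable.
\end{proposition}

\begin{proof}
Let $\nu$ be an invariant probability measure, and put $X_\pm=X\cap R^{\pm1}X$. Since $RX_-=X_+$, we have $\nu(X_+)=\nu(X_-)$. The set $X_\pm$ consists of the $\T(\xi,w)$ having $R^{\pm1}$ as a base point, that is, those with $\xi_{\pm1}=L_{\pm1}$. By \eqref{eq:Z2}, $X$ is the disjoint union of $[\Z^2+L_{\pm1}:L_{\pm1}]$ translates of $X_\pm$. If $\Delta=p/q$ in lowest terms, these two indices are $2p$ and $q$. Therefore
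\[
\frac1{2p}=\nu(X_+)=\nu(X_-)=\frac1q .
\]
This means that $\Delta=\frac12$, that is, $a=b$.

It remains to recall why an affable relation has an invariant probability measure. By definition, it is an increasing union of compact \'etale subrelations $\Rel_k$. Each $\Rel_k$ is a finite union of graphs of homeomorphisms between clopen sets. Fix a point and let $\nu_k$ be the uniform probability measure on its finite $\Rel_k$-class. Any weak$^*$ limit point of $(\nu_k)$ is preserved by all these homeomorphisms. Their graphs cover the relation, so the limit is invariant. The choice of complete Cantor transversal is immaterial, because holonomy carries an invariant probability measure on any of them to a nonzero finite invariant measure on $X$.
\end{proof}

This proves (iii). Since the action is free, $g\mapsto g^{-1}\T$ identifies each leaf with $Sol(a,b)$ and its left invariant metric. By \cite[Theorems~1.2 and~1.3]{EFW}, no finitely generated group is quasi-isometric to $Sol(a,b)$ when $a>b>0$, and two groups $Sol(a,b)$ with $a\geq b>0$ are quasi-isometric exactly when they have the same ratio $b/a$. As $Sol(a,b)\cong Sol(b,a)$ and $Sol(a,a)$ has cocompact lattices, (i) and (ii) follow.

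\section{Removing the arithmetic condition}\label{S:all}

For an arbitrary $\Delta$, we keep the layers commensurable by rounding the exponent of $\Delta^i=2^{-ib/a}$ to an integer.

\begin{theorem}\label{thm:all}
For all $a>0$ and $b\neq0$, the group $Sol(a,b)$ has a free minimal action on a compact metrizable space whose orbits form a transversely Cantor lamination. This lamination is not affable if $a\neq b$.
\end{theorem}

\begin{proof}
Let $\theta=b/a$ and $\Sigma=\{r\in[0,1]^\Z\mid r_{i+1}-r_i\in\theta+\Z\text{ for all }i\}$. Choose a minimal subset $\Omega'$ of $\Sigma\times\Omega$ for the shift. It has no periodic point. For $w=(r,\kappa)\in\Omega'$, the integers
\[
k_i=r_i-r_0-i\theta
\]
are locally constant functions of $w$, and $|k_i+i\theta|\leq1$. They determine $r$, because $\inf_ir_i$ is constant on $\Omega'$ by minimality. So $\Omega'$ is totally disconnected. Put $D_w=\diag(1,2^{r_0})$ and
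\[
L_i(w)=A^i(\Z\times2^{r_i}\Z)=D_w(2^i\Z\times2^{k_i}\Z).
\]
Let $K=\Z_2\times\Z_2$, where $\Z_2$ denotes the dyadic integers. For $\xi\in K$, let $\T(\xi,w)$ be the union of the layers $(D_wm_i+L_i(w))\times\{i\}$, coloured $\kappa_i$, where $m_i\in\Z^2$ is any vector close enough to $\xi$. We give the coloured closed subsets of $G$ the Chabauty topology, which is Hausdorff and makes the action continuous.

Each layer is the image under $D_w$ of a coset that is locally constant in $(\xi,w)$, so $\T(\xi,w)$ is continuous in $(\xi,w)$. The meshes and colours of the layers determine $w$. Since $i$ and $k_i$ are both unbounded above, the layers also determine $\xi$, and $\bigcap_iL_i(w)=\{0\}$. Hence the sets $\T(\xi,w)$ form a Cantor set $X$. In place of \eqref{eq:R} and \eqref{eq:Z2} we have
\[
R\,\T(0,w)=\T(0,\sigma w),\qquad (D_wm)\,\T(\xi,w)=\T(\xi+m,w).
\]

The proof of Theorem~\ref{thm:main} now applies to $\M=GX$, with $\Phi(u,s,\tau)=R^s(D_wu)\,\tau$ for $\tau=\T(\xi,w)$. Only its last step needs comment. From $\Phi(u,s,\tau)$ one recovers first $s$, then $w$, and then $u$. In a change of charts, $\gamma=(D_wv,i)$ with $(v,i)$ locally constant. So $\gamma$ is locally a continuous function of $\tau$ alone, which is enough for a lamination.

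Suppose that $\theta\neq1$ and that $\nu$ is an invariant probability measure on $X$. Counting cosets as in Proposition~\ref{prop:count}, on each clopen set where $k_1$ and $k_{-1}$ are constant, gives
\[
\int_X2^{-1-\max(k_1,0)}\,d\nu=\nu(X_+)=\nu(X_-)=\int_X2^{-\max(k_{-1},0)}\,d\nu .
\]
If $\theta>1$, then $k_1<0$ and $k_{-1}\geq1$, so the left side is $\frac12$ and the right integrand is at most $\frac12$. If $\theta<1$, then $k_{-1}\leq1$, so the right integrand is at least $\frac12$, while the left side is at most $\frac12$. In both cases $k_{-1}=1$ almost everywhere, hence everywhere, since $\nu$ has full support by minimality. This says that $r_{i-1}-r_i=1-\theta$ for all $i$, which is impossible for a bounded sequence. As before, the lamination is not affable.
\end{proof}

Letting $b/a$ range over $(1,\infty)$ gives uncountably many laminations that answer both (1) and (2), with pairwise non-quasi-isometric leaves.

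\section*{Appendix A. Harmonic and invariant measures}

Let $\M=\M(a,b,\omega)$ be as in Theorem~\ref{thm:main}, with the right action $\T\cdot g=g^{-1}\T$. We return to the original coordinates, in which the metric is $e^{-2az}dx^2+e^{2bz}dy^2+dz^2$. The Laplacian is
\[
\Lap=V_1^2+V_2^2+V_3^2+(b-a)V_3,\qquad V_1=e^{az}\partial_x,\quad V_2=e^{-bz}\partial_y,\quad V_3=\partial_z .
\]
A probability measure $\mu$ is \emph{harmonic} if $\int\Lap f\,d\mu=0$ for every $f$ whose leafwise derivatives of all orders are continuous on $\M$. Equivalently, $\mu$ is stationary for the leafwise Brownian motion \cite{Garnett,Candel}.

\begin{theorem}
Every $G$-invariant probability measure on $\M$ is harmonic. The converse holds if $a=b$ or $b<0$, and fails if $b>a$.
\end{theorem}

\begin{proof}
The fields $V_j$ generate the action, so an invariant measure satisfies $\int V_jf\,d\mu=0$ and is harmonic.

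Let $a=b$ or $b<0$, and let $\mu$ be harmonic. The height $z_t$ of the diffusion $g_t$ generated by $\Lap$ and started at $e$ is a Brownian motion with drift $b-a$ (see \cite{BSW}). Conditionally on the path $z$, we have $g_t=(0,0,z_t)(x',y',0)$, where $x'$ and $y'$ are independent centred Gaussians with variances
\[
2\int_0^te^{-2a(z_t-z_s)}\,ds\qquad\text{and}\qquad2\int_0^te^{2b(z_t-z_s)}\,ds .
\]
By time reversal, these have the laws of $2\int_0^te^{-2az_s}ds$ and $2\int_0^te^{2bz_s}ds$. Both tend to infinity, because $z$ is recurrent if $a=b$ and tends to $-\infty$ if $b<0$. So for $u\in\R^2$ the total variation distance between the laws of $g_t$ and $g_tu$ tends to $0$. By stationarity, $\mu$ is $\R^2$-invariant. Consequently $\varphi(z)=\int f(\T\cdot(0,0,z))\,d\mu(\T)$ is a bounded solution of $\varphi''+(b-a)\varphi'=0$ on $\R$, hence constant. Thus $\mu$ is $G$-invariant.

Now let $b>a$. The tilings in $\M$ all of whose layers meet the plane $x=0$ form a nonempty compact set $\M_0$. It is preserved by the solvable group $H=\{(0,y,z)\}$, so it carries an $H$-invariant probability measure $\mu_0$. The function $\rho(t)=(1+a^2t^2)^{-b/2a}$ is integrable. Let $\mu$ be the average of the translates $\mu_0\cdot(t,0,0)$ with density proportional to $\rho(t)$. The sets $\M_0\cdot(t,0,0)$ are pairwise disjoint, since $\bigcap_i2^i\Z=\{0\}$. As $\rho$ is not constant, $\mu$ is not invariant.

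To see that $\mu$ is harmonic, put $F(g)=\int f(\T\cdot g)\,d\mu_0(\T)$. This function is left $H$-invariant, so $F(x,y,z)=\psi(e^{-az}x)$ for some smooth $\psi$. Direct computation gives
\[
\rho(t)\,\Lap F(t,0,0)=\rho(t)\big[(1+a^2t^2)\psi''+(2a^2-ab)t\psi'\big]=\big[(1+a^2t^2)\rho\,\psi'\big]'.
\]
Since $V_3F(t,0,0)=-at\psi'(t)$ is bounded, the last bracket is $O(|t|^{1-b/a})$ at infinity. Integrating over $t\in\R$ gives $\int\Lap f\,d\mu=0$.
\end{proof}

\end{document}
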